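\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\LL}{\mathfrak L}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Simple weak modules over vertex operator algebras]{A dichotomy for simple weak modules over vertex operator algebras}
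\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a self-dual, strongly finitely generated vertex operator algebra of CFT type. We prove that either $V$ is $C_2$-cofinite, and so has finitely many simple weak modules, or the category of all modules over every Weyl algebra is equivalent to a full subcategory of weak $V$-modules closed under subquotients. The second alternative extends to twisted modules. Without self-duality, we prove that all simple weak $V\otimes W$-modules are tensor products if and only if $V$ or $W$ is $C_2$-cofinite. This answers a question arising from the classification of simple restricted modules over the Heisenberg-Virasoro algebra. As an application, we characterize $C_2$-cofiniteness by simple weak modules alone.
\end{abstract}

\subjclass[2020]{17B69, 17B10, 17B68, 16S32}
\keywords{Vertex operator algebra, weak module, restricted module, Weyl algebra, $C_2$-cofiniteness, tensor product module}
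\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We write $\bZ$, $\bN$, $\bZ_+$ and $\bC$ for the integers, the non-negative integers, the positive integers and the complex numbers. The ground field is $\bC$, and $\UU(\mathcal G)$ is the enveloping algebra of a Lie algebra $\mathcal G$. The Weyl algebra $A_n$ is the algebra of polynomial differential operators in $x_1,\dots,x_n$.

Restricted modules over the Virasoro, Heisenberg and affine Lie algebras are weak modules over the corresponding vertex operator algebras. Zhu's theory \cite{Z} describes the simple weak modules with a lower bounded grading. This paper is about the other ones, for a general vertex operator algebra.

\subsection{Restricted modules over Lie algebras}
Mazorchuk and Zhao \cite{MZ} reduced the classification of simple restricted Virasoro modules to that of simple modules over an infinite family of finite-dimensional solvable Lie algebras. Tan, Yao and Zhao \cite{TYZ} did the same for the twisted and the mirror Heisenberg-Virasoro algebras at nonzero level. Simple modules of Whittaker type have been constructed for affine Lie algebras \cite{ALZ,FGXZ}, for free boson orbifolds \cite{T,HY} and for the $W_3$-algebra \cite{AY}. These works use PBW bases or free field realizations, which a general vertex operator algebra does not have.

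\subsection{Vertex algebraic approach}
A $C_2$-cofinite vertex operator algebra has finitely many simple weak modules, and they are all ordinary \cite{ABD,M}. Miyamoto \cite[Theorem 2.7]{M}, building on Li \cite{L2}, proved that in the absence of $C_2$-cofiniteness there is a weak module on which $L_0$ is not locally finite. This is the closest general result to ours. It leaves open how complicated the simple weak modules must be. For instance, could there be a vertex operator algebra whose simple weak modules form just a few one-parameter families?

A second question concerns tensor products. Simple ordinary $V\otimes W$-modules are tensor products \cite[Theorem 4.7.4]{FHL}. It was discovered in \cite{TYZ} that this fails for weak modules over $V_{Vir}^c\otimes M(1)$, and Adamovi\'c's appendix to that paper asks for other vertex operator algebras with such modules \cite[Remark A.4]{TYZ}.

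\subsection{Main results}
We answer both questions. All vertex operator algebras are of CFT type.

\medskip
\noindent{\bf Main theorem A} (Theorem \ref{mainA})
{\it Let $V$ be self-dual and strongly finitely generated. Exactly one of the following holds.

{\rm(i)} $V$ is $C_2$-cofinite. It has finitely many simple weak modules, all of them ordinary.

{\rm(ii)} For every $n\in\bZ_+$ there is an exact, fully faithful functor from $A_n$-modules to weak $V$-modules whose essential image is closed under subquotients.

In case {\rm(ii)} the same is true for weak $g$-twisted modules, for every automorphism $g$ of finite order that admits a simple ordinary $g$-twisted module.}

\medskip
\noindent{\bf Main theorem B} (Theorem \ref{mainB})
{\it Let $V$ and $W$ be strongly finitely generated. Every simple weak $V\otimes W$-module is a tensor product of a weak $V$-module and a weak $W$-module if and only if at least one of $V$ and $W$ is $C_2$-cofinite.}

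\medskip
Thus there is no intermediate case. Either the simple weak modules form a finite list, or their classification contains that of the simple $A_n$-modules for all $n$, which is known only for $n=1$ \cite{B}. The unbounded families of algebras in \cite{MZ,TYZ} are therefore an instance of a general phenomenon. Main theorem A is analogous to Glimm's theorem for $C^*$-algebras \cite{G}, with Weyl algebras in place of the CAR algebra.

The proof uses the slope of a weak module, an analogue of the depth of a module over an affine Lie algebra \cite{CK}. We first show that a suitable simple module of slope greater than $2n$ produces an embedding of the category of $A_n$-modules. This combines Virasoro coordinate changes, as in \cite{FB}, with a form of Kashiwara's lemma. Commuting actions of differential operators on irregular affine modules appear in \cite{F,S}.

We then show that simple modules of arbitrarily large slope exist. For this we bound the growth of certain subspaces of an ordinary module from above in terms of the slopes that occur, and from below by letting vectors of slope one collide. The lower bound is suggested by the collision limits of Gaiotto and Teschner \cite{GT}, and passes to extreme homogeneous components in the manner of Gaberdiel and Neitzke \cite{GN}.

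\subsection{Organization of the paper}
Section 2 fixes notation and introduces slopes. Section 3 constructs weak modules from $A_n$-modules (Theorem \ref{embedding}). Section 4 shows that slopes are unbounded and proves Main theorem A. Section 5 treats tensor products. Section 6 contains characterizations of $C_2$-cofiniteness, one of which needs no finite generation (Theorem \ref{count}). Section 7 gives examples.

\section{Notations and preliminaries}

Let $V=\bigoplus_{n\in\bN}V_n$ be a vertex operator algebra with $V_0=\bC\vac$ and Virasoro operators $L_n$. Let $g$ be an automorphism with $g^T=1$. We call $a\in V$ homogeneous if it is an eigenvector of both $L_0$ and $g$. We then write $|a|$ for its weight, and put $\bZ_a=\frac rT+\bZ$ if $ga=e^{2\pi i r/T}a$.

In Sections 2--4, a {\bf module} is a weak $g$-twisted $V$-module \cite{DLM}. Our notation applies to untwisted modules, such as $V$ and its contragredient $V'$, by taking $g=1$. We write
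$$Y(a,z)=\sum_{n\in\bZ_a}a_{(n)}z^{-n-1}=\sum_{n\in\bZ_a}a[n]z^{-n-|a|},$$
and set $a[n]=0$ for $n\notin\bZ_a$. The Jacobi identity says that for $l\in\bZ$, $p\in\bZ_a$ and $q\in\bZ_b$,
\begin{equation}\label{jac}
\begin{split}
&\sum_{j\in\bN}\binom{p+|a|-1}{j}(a_{(l+j)}b)[p+q+l]\\
&\quad=\sum_{j\in\bN}(-1)^j\binom lj\Big(a[p+l-j]b[q+j]-(-1)^lb[q+l-j]a[p+j]\Big).
\end{split}
\end{equation}
Let $\LL$ be the Lie algebra of modes \cite{DLM}. It is spanned by symbols $a[n]$, linear in $a$, subject to $(L_{-1}a)[n]=-(n+|a|)a[n]$, and its bracket is given by \eqref{jac} with $l=0$. In particular,
\begin{equation}\label{vir}
[L_m,a[n]]=(m|a|-m-n)\,a[m+n]+\sum_{j\ge1}\binom{m+1}{j+1}(L_ja)[m+n].
\end{equation}

\begin{defi}
Let $C_2(V)$ be the span of all $a_{(-2)}b$, and let $R_V=V/C_2(V)$, a graded commutative algebra under $a_{(-1)}b$. We call $V$ {\bf $C_2$-cofinite} if $\dim R_V<\infty$. We call $V$ {\bf strongly finitely generated} if there are homogeneous $a^1,\dots,a^k$ of positive weights such that the vectors $a^{i_1}_{(-n_1)}\cdots a^{i_r}_{(-n_r)}\vac$ with $n_j\in\bZ_+$ span $V$. We call $V$ {\bf self-dual} if $V\cong V'$ as $V$-modules.
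\end{defi}

Strong generators generate $R_V$. A self-dual $V$ is simple \cite{L1}. We use Dixmier's lemma freely: a simple module of countable dimension has only scalar endomorphisms. We also need the following known result (see \cite{ABD} and \cite[Section 2]{M}).

\begin{theo}\label{known}
If $V$ is $C_2$-cofinite, then Zhu's algebra $A(V)$ is finite-dimensional, every weak $V$-module is $\bN$-gradable, and there are finitely many simple weak $V$-modules, all of them ordinary.
\end{theo}

For a real number $s\ge0$, let $\LL^s_{\le d}$ (resp.\ $\LL^s_{<d}$) be the span of the $a[n]$ with $s|a|-n\le d$ (resp.\ $<d$). Since $|a_{(j)}b|\le|a|+|b|-1$ for $j\in\bN$, we get from \eqref{jac} and \eqref{vir} that
\begin{equation}\label{filt}
[\LL^s_{\le d},\LL^s_{\le e}]\subseteq\LL^s_{\le d+e-s},\qquad [L_m,\LL^s_{\le d}]\subseteq\LL^s_{\le d-m}.
\end{equation}

\begin{defi}
For an $\LL$-module $M$ put $\Omega_s(M)=\{v\in M:\LL^s_{<0}v=0\}$. The least $s$ with $\Omega_s(M)\neq0$, if it exists, is the {\bf slope} of $M$.
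\end{defi}

Ordinary modules have slope $0$. By \eqref{filt}, the space $\Omega_s(M)$ is stable under $L_0$ and $\LL^s_{\le s}$, and for $s>0$ the elements of $\LL^s_{<s/2}$ commute on it.

\begin{lem}\label{nil}
Let $M$ be an $\LL$-module generated by $\Omega_s(M)$.
\begin{enumerate}[\rm(i)]
\item Every vector of $M$ is killed by $\LL^s_{\le -C}$ for some $C>0$.
\item Let $y\in\LL^s_{\le d}$ with $d<s$, and let $x\in\End_\LL(M)$. The vectors killed by a power of $y-x$ form a submodule.
\item Let $s>0$ and $|a|>0$. If $M$ is generated by nonzero vectors of $\Omega_s(M)$ on which $a[s|a|]$ acts by a fixed nonzero scalar, then $M$ has slope $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vectors with this property include $\Omega_s(M)$, and they form a submodule by \eqref{filt}.

(ii) Let $(y-x)^kw=0$ and $u\in\LL^s_{\le e}$. Then
$$(y-x)^Nuw=\sum_{i<k}\binom Ni(\ad y)^{N-i}(u)\,(y-x)^iw.$$
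Here $(\ad y)^{N-i}(u)\in\LL^s_{\le e-(N-i)(s-d)}$, so the sum vanishes for large $N$ by (i).

(iii) By (ii), $a[s|a|]$ is injective on $M$. It kills $\Omega_{s'}(M)$ for $s'<s$.
\end{proof}

We record two consequences of (i). First, \eqref{jac} involves only finite sums on each vector of $\UU(\LL)/\UU(\LL)\LL^s_{<0}$. Imposing \eqref{jac} and $\vac[0]=1$ gives a cyclic module $\bV_s=\UU(\LL)\bv$ of countable dimension such that
$$\Hom_V(\bV_s,M)\cong\Omega_s(M),\qquad \varphi\mapsto\varphi(\bv),$$
for every module $M$. Second, let $M$ be an ordinary module and let $\overline M$ be the product of its weight spaces. Then every vector of $\Omega_s(\overline M)$ generates a weak module, since \eqref{jac} can be checked componentwise.

\begin{lem}\label{gen}
Let $M$ be a module and $s\ge0$.
\begin{enumerate}[\rm(i)]
\item If $a^1,\dots,a^k$ strongly generate $V$, then $v\in\Omega_s(M)$ if and only if $a^i[n]v=0$ for all $i$ and all $n>s|a^i|$.
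\item If $s>0$, then $a\mapsto a[s|a|]$ defines an action of $R_V$ on $\Omega_s(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b$ be homogeneous and let $n\in\bZ_a+\bZ_b$ with $n\ge s(|a|+|b|)$. Take the least $p\in\bZ_a$ with $p>s|a|$, and put $q=n+1-p$. Then $q\ge s|b|$, and equality forces $n=s(|a|+|b|)$ and $p-1=s|a|$. By \eqref{jac} with $l=-1$,
\begin{equation}\label{no}
\begin{split}
(a_{(-1)}b)[n]={}&\sum_{j\ge0}\Big(a[p-1-j]b[q+j]+b[q-1-j]a[p+j]\Big)\\
&-\sum_{j\ge1}\binom{p+|a|-1}{j}(a_{(j-1)}b)[n].
\end{split}
\end{equation}

(i) Assume the condition on the generators. We show by induction on $|c|$ that $c[n]v=0$ for $n>s|c|$. This is clear for $c=\vac$. Any other $c$ is a linear combination of generators, vectors $L_{-1}a$, and vectors $a_{(-1)}b$, with $0<|a|,|b|<|c|$. The second type is immediate, and for the third type every term on the right of \eqref{no} kills $v$.

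(ii) For $n=s(|a|+|b|)$, formula \eqref{no} gives $(a_{(-1)}b)[n]=a[s|a|]\,b[s|b|]$ on $\Omega_s(M)$. If $n\notin\bZ_a+\bZ_b$, both sides are zero. Finally, $(L_{-1}a)[s|a|+s]$ kills $\Omega_s(M)$, and $a_{(-2)}b=(L_{-1}a)_{(-1)}b$.
\end{proof}

Suppose that $a^1,\dots,a^k$ strongly generate $V$. Put $s_0=0$, and list the positive numbers $n/|a^i|$, $n\in\bZ_{a^i}$, as $s_1<s_2<\cdots$. By Lemma \ref{gen}, $M$ is the union of the spaces $\Omega_{s_j}(M)$, we have $\Omega_s(M)=\Omega_{s_j}(M)$ for $s_j\le s<s_{j+1}$, and
\begin{equation}\label{ker}
\Omega_{s_{j-1}}(M)=\big\{v\in\Omega_{s_j}(M): a^i[s_j|a^i|]\,v=0\text{ for }1\le i\le k\big\}.
\end{equation}
So every nonzero module has a slope, and this slope is rational.

The next lemma contains the observation of Li \cite{L2} and Miyamoto \cite{M} from which our constructions start.

\begin{lem}\label{dual}
\begin{enumerate}[\rm(i)]
\item If $f\in V^*=\overline{V'}$ vanishes on $C_2(V)$, then $f\in\Omega_1(\overline{V'})$ and $\langle a[|a|]f,b\rangle=(-1)^{|a|}\langle f,a_{(-1)}b\rangle$.
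\item Let $V$ be strongly finitely generated and not $C_2$-cofinite. Then there are $d\in\bZ_+$, a $g$-invariant $a\in V_d$, and $f_j\in V'_{jd}$ $(j\in\bN)$ vanishing on $C_2(V)$, such that
$$f_0\ne0,\qquad a[d]f_j=f_{j-1},\qquad f_{-1}:=0.$$
The number $d$ may be replaced by any positive multiple.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The contragredient action \cite[Section 5.2]{FHL} is
$$\langle a[n]f,b\rangle=(-1)^{|a|}\sum_{j\in\bN}\frac1{j!}\langle f,(L_1^ja)[-n]b\rangle,$$
and $c[-n]b\in C_2(V)$ whenever $n>|c|$.

(ii) Some homogeneous generator of $R_V$ is not nilpotent. Represent its $T$-th power, or any power of that, by a $g$-invariant $a\in V_d$. Choose a homomorphism $\chi:R_V\to\bC$ with $\chi(a)\neq0$, and rescale $a$ so that $\chi(a)=(-1)^d$. By (i), the restrictions $f_j=\chi|_{V_{jd}}$ have the required properties.
\end{proof}

\section{Weak modules from modules over Weyl algebras}

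We call an exact functor $F$ a {\bf closed embedding} if it is fully faithful and every subobject of $F(E)$ has the form $F(E')$ for a subobject $E'$ of $E$. Such a functor is an equivalence onto a full subcategory closed under subquotients. In particular, it sends non-isomorphic simple objects to non-isomorphic simple objects.

In this section we fix $s>0$ and omit it from the notation $\LL^s_{\le d}$. Our aim is the following theorem.

\begin{theo}\label{embedding}
Let $n\in\bZ_+$ with $n<s$. Let $S$ be a simple module with a nonzero vector $v\in\Omega_s(S)$ satisfying both conditions:
\begin{enumerate}[\rm(a)]
\item $zv=\psi(z)v$ for all $z\in\LL_{\le n}$, where $\psi$ is a linear function;
\item $\psi(a[s|a|])\ne0$ for some homogeneous $a$ of positive weight.
\end{enumerate}
Then there is a closed embedding $F$ from $A_n$-modules to weak $g$-twisted $V$-modules, and $F(E)$ has slope $s$ for every $E\neq0$.
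\end{theo}

Let $\MM_m$ be the category of modules equipped with a commuting action of $A_m$. We start from $S\otimes E\in\MM_n$ and remove the variables one at a time. In the next three lemmas we write $x=x_m$ and $\partial=\partial/\partial x_m$.

\begin{lem}\label{twist}
Let $m\ge1$ and $K\in\MM_m$. The operators
$$\tilde u=\sum_{j\in\bN}\frac{x^j}{j!}(\ad L_m)^j(u)\quad(u\in\LL),\qquad \tilde x=x,\qquad \tilde\partial=\partial-L_m,$$
together with the given action of $A_{m-1}$, define an object $\tilde K\in\MM_m$ on the same space. The objects $K$ and $\tilde K$ have the same subobjects, and $K\mapsto\tilde K$ is an automorphism of $\MM_m$.
\end{lem}

\begin{proof}
By \eqref{vir}, $(\ad L_m)^j(b[p])$ is a sum of modes $c[p+jm]$ with $|c|\le|b|$. Since $\bigoplus_{i\le|b|}V_i$ is finite-dimensional, the sum defining $\tilde u$ is finite on each vector, and the operators $\widetilde{b[p]}$ kill a given vector for large $p$.

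Define $u_\epsilon$ on $K[\epsilon]$ by the same formula, with an indeterminate $\epsilon$ in place of $x$. Modulo $\epsilon^N$ we have $u_\epsilon=e^{\epsilon L_m}ue^{-\epsilon L_m}$, so these operators satisfy the module axioms modulo $\epsilon^N$ for every $N$. Each instance of \eqref{jac} has finitely many terms on a given vector, so the axioms hold on $K[\epsilon]$. The surjection $K[\epsilon]\to K$, $\epsilon^jw\mapsto x^jw$, intertwines $u_\epsilon$ with $\tilde u$. Hence the $\tilde u$ define a module.

We have $[\partial,\tilde u]=[L_m,\tilde u]$, so $\tilde\partial$ commutes with $\tilde u$. The remaining relations are clear. Since $\tilde L_m=L_m$, the same construction with $-L_m$ in place of $L_m$ recovers the original operators. This gives the last assertion.
\end{proof}

\begin{lem}\label{kash}
Let $\mathcal A$ be an associative algebra and $y\in\mathcal A$. Consider the $\mathcal A\otimes A_1$-modules $K$ on which $\eta=x-y$ is locally nilpotent. Then $K\mapsto K/\partial K$ is a closed embedding of their category into the category of $\mathcal A$-modules.
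\end{lem}

\begin{proof}
Since $[\partial,\eta]=1$ and $\eta$ is locally nilpotent, we have
$$K=\bigoplus_{j\in\bN}\partial^jK_0,\qquad K_0=\ker\eta,\qquad \eta\partial^jw=-j\partial^{j-1}w\quad(w\in K_0),$$
as in the proof of Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}. So the projection $\pi:K\to K/\partial K$ is bijective on $K_0$. The functor is therefore both left and right exact, and it kills no nonzero module. In particular it is faithful.

Let $N$ be an $\mathcal A$-submodule of $K/\partial K$, and let $N_0$ be its preimage in $K_0$. The space
$$\widehat N=\bigoplus_{j\in\bN}\partial^jN_0=\{w\in K:\pi(\eta^jw)\in N\text{ for all }j\in\bN\}$$
is stable under $\partial$ and $\eta$. For $u\in\mathcal A$ and $w\in\widehat N$,
$$\pi(\eta^juw)=\sum_{i=0}^j\binom ji(-\ad y)^i(u)\,\pi(\eta^{j-i}w)\in N.$$
So $\widehat N$ is stable under $\mathcal A$, and hence under $x=\eta+y$. It is a submodule with $\widehat N/\partial\widehat N=N$.

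Finally, let $\varphi:K/\partial K\to K'/\partial K'$ be $\mathcal A$-linear. Its graph comes from a submodule $\Gamma\subseteq K\oplus K'$. The functor turns the projection $\Gamma\to K$ into an isomorphism, so this projection is an isomorphism. Thus $\Gamma$ is the graph of a homomorphism inducing $\varphi$.
\end{proof}

Keep the data of Theorem \ref{embedding}. For $0\le m\le n$, call $w$ a {\bf $\psi$-vector of order $m$} if $zw=\psi(z)w$ for all $z\in\LL_{\le m}$. Such vectors are killed by $\LL_{<0}$. For $1\le m\le n$ put
$$z_m=a[s|a|-m],\qquad \alpha_m=(m-s)\,|a|\,\psi(a[s|a|])\neq0,\qquad y_m=\frac{z_m-\psi(z_m)}{\alpha_m}\in\UU(\LL).$$

\begin{lem}\label{step}
Let $1\le m\le n$, and let $K\in\MM_m$ be generated over $V$ by its $\psi$-vectors of order $m$. Then $x-y_m$ is locally nilpotent on $\tilde K$, and $\tilde K/\tilde\partial\tilde K\in\MM_{m-1}$ is generated over $V$ by its $\psi$-vectors of order $m-1$.
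\end{lem}

\begin{proof}
Let $K_\psi$ be the space of $\psi$-vectors of order $m$ in $K$. It is stable under the original action of $A_m$. Let $w\in K_\psi$. For $z\in\LL_{<m}$ and $j\ge1$ we have $(\ad L_m)^j(z)\in\LL_{<0}$ by \eqref{filt}, so $\tilde zw=\psi(z)w$. Thus $w$ is a $\psi$-vector of order $m-1$ in $\tilde K$. By \eqref{vir},
$$[L_m,z_m]\in(m-s)\,|a|\,a[s|a|]+\LL_{<0},\qquad (\ad L_m)^j(z_m)\in\LL_{<0}\quad(j\ge2).$$
Hence $\tilde z_mw=(\psi(z_m)+\alpha_mx)w$. In other words, $\eta=x-\tilde y_m$ kills $K_\psi$.

Let $K'$ be the $V$-submodule of $\tilde K$ generated by $K_\psi$. It is stable under $x$ and $A_{m-1}$. Since $z_m\in\LL_{\le m}$ and $m<s$, Lemma \ref{nil}(ii) shows that $\eta$ is locally nilpotent on $K'$. The space $\sum_j\tilde\partial^jK'$ is a subobject of $\tilde K$, and hence of $K$. It contains $K_\psi$, so it is the whole space. Since $[\tilde\partial,\eta]=1$, the operator $\eta$ is locally nilpotent on $\tilde K$. Moreover $K'$ maps onto $\tilde K/\tilde\partial\tilde K$, which proves the second assertion.
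\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Put $F_n(E)=S\otimes E\in\MM_n$. Since $S$ is simple and $\End_V(S)=\bC$, the functor $F_n$ is a closed embedding. The module $F_n(E)$ is generated by $v\otimes E$, which consists of $\psi$-vectors of order $n$.

For $m=n,\dots,1$ define $F_{m-1}(E)=\tilde K/\tilde\partial\tilde K$, where $K=F_m(E)$. Apply Lemmas \ref{twist} and \ref{step}, and Lemma \ref{kash} with $\mathcal A=\UU(\LL)\otimes A_{m-1}$ and $y=y_m$. By descending induction, each $F_m$ is a closed embedding into $\MM_m$, and $F_m(E)$ is generated by $\psi$-vectors of order $m$. Take $F=F_0$. The statement about the slope follows from Lemma \ref{nil}(iii).
\end{proof}

\section{Simple weak modules of large slope}

In this section $V$ is strongly generated by $a^1,\dots,a^k$. We call $s>0$ {\bf active} if there are a module $M$ and a homogeneous $a$ of positive weight such that $a[s|a|]$ is not nilpotent on $\Omega_s(M)$.

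\begin{pro}\label{active}
If $s$ is active, there is a simple module $S$ of slope $s$ with a nonzero $v\in\Omega_s(S)$ which is a common eigenvector of $\LL^s_{<s/2}$ and satisfies $a[s|a|]v\ne0$ for some homogeneous $a$ of positive weight. Conversely, every positive slope of a module is active.
\end{pro}

\begin{proof}
Let $y=a[s|a|]$ be as in the definition. By the universal property of $\bV_s$, we have $y^j\bv\ne0$ for all $j$. For $z\in\LL^s_{<s/2}$ there is a unique endomorphism $\rho(z)$ of $\bV_s$ with $\rho(z)\bv=z\bv$. These endomorphisms generate a commutative algebra $B$, and $\rho(y)^j\bv=y^j\bv$.

The localization of $\bV_s$ at $\rho(y)$ is therefore a nonzero weak module, generated by $\bv$ over $\UU(\LL)\otimes B[\rho(y)^{-1}]$. Let $S$ be a simple quotient over this algebra, and let $v$ be the image of $\bv$. By Dixmier's lemma, $B[\rho(y)^{-1}]$ acts on $S$ by scalars. So $S$ is simple over $V$ and $v$ has the required properties. The slope is $s$ by Lemma \ref{nil}(iii).

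The converse follows from \eqref{ker}, since commuting nilpotent operators on a nonzero space have a nonzero common kernel.
\end{proof}

By Lemma \ref{gen}(ii), the eigenvalues of the operators $a[s|a|]$ on $v$ define a point of the associated variety $X_V=\operatorname{Specm}R_V$ \cite{A}. At slope one every nonzero point occurs.

\begin{pro}\label{slopeone}
Let $g=1$. For each nonzero $\chi\in X_V$ there is a simple weak module $S_\chi$ of slope $1$ on which all $a[|a|]-\chi(a)$ are locally nilpotent. These modules are pairwise non-isomorphic.
\end{pro}

\begin{proof}
By Lemma \ref{dual}(i), the functional $f:b\mapsto(-1)^{|b|}\chi(b)$ lies in $\Omega_1(\overline{V'})$ and satisfies $a[|a|]f=\chi(a)f$. Let $S_\chi$ be a simple quotient of the weak module generated by $f$, and apply Lemma \ref{nil}. The local nilpotence determines $\chi$.
\end{proof}

We now turn to large slopes. Let $M=\bigoplus_{i\in\frac1T\bN}M(i)$ be a simple ordinary $g$-twisted module with $M(0)\ne0$, so that $a[n]M(i)\subseteq M(i-n)$. Each $\Omega_s(M)$ is a graded subspace. Also $\Omega_0(M)=M(0)$, since a vector of positive degree in $\Omega_0(M)$ would generate a proper submodule. For $N\in\bN$ put
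$$D_s(N)=\sum_{i\le N}\dim\big(\Omega_s(M)\cap M(i)\big).$$
Let $\nu(s)$ be the number of active $s_j$ with $s_j\le s$.

\begin{lem}\label{upper}
For every $s\ge0$ there is a constant $C$ such that $D_s(N)\le C(N+1)^{k\nu(s)}$ for all $N\in\bN$.
\end{lem}

\begin{proof}
If $y$ is an operator with $y^e=0$ on a finite-dimensional space $E$, then $\dim E\le e\dim\ker y$. The $k$ operators $a^i[s_j|a^i|]$ commute on $\Omega_{s_j}(M)$ and lower degrees. Suppose that their $e$-th powers vanish on the part of $\Omega_{s_j}(M)$ of degree at most $N$. Applying the inequality $k$ times and using \eqref{ker}, we get
$$D_{s_j}(N)\le e^kD_{s_{j-1}}(N).$$
We may always take $e=TN+1$. If $s_j$ is not active, we may take $e$ independent of $N$. Since $D_0(N)=\dim M(0)$, the lemma follows by induction on $j$.
\end{proof}

\begin{lem}\label{lower}
Assume that $V$ is self-dual and not $C_2$-cofinite. There is $d\in\bZ_+$ such that, for all $s,N\in\bN$,
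$$D_{s+2}\big(N+(s+2)dN\big)\ge(N+1)D_s(N).$$
\end{lem}

\begin{proof}
Take $a$, $d$ and $f_j$ as in Lemma \ref{dual}(ii), and transport the $f_j$ to $V$ by an isomorphism $V'\cong V$. After rescaling and averaging over $g$, we obtain $g$-invariant vectors $P_j\in V_{jd}\cap\Omega_1(V)$ such that
\begin{equation}\label{P}
P_0=\vac,\qquad a_{(2d-1)}P_j=P_{j-1},\qquad b_{(i)}P_j=0\quad(i\ge2|b|),
\end{equation}
where $P_{-1}=0$ and $b$ is any homogeneous vector.

For homogeneous $P\in V$ and $Q\in M$ put $P\cdot Q=\sum_nP_{(n)}Q\in\overline M$. The commutator formula gives
$$b_{(m)}(P\cdot Q)=P\cdot b_{(m)}Q+\sum_{i\in\bN}\binom mi(b_{(i)}P)\cdot Q.$$
For $e\in\bN$ and $m\in\bZ_b$, set $b^e_m=\sum_{i=0}^e(-1)^{e-i}\binom ei b_{(m+i)}$. Taking the $e$-th finite difference in $m$ of the last formula, we get
\begin{equation}\label{diff}
b^e_m(P\cdot Q)=P\cdot b^e_mQ+\sum_{i\in\bN}\binom mi(b_{(e+i)}P)\cdot Q.
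\end{equation}
If $Q\in\Omega_s(M)$ and $m>(s+1)|b|-1$, then $b^e_mQ=0$.

Let $Q_0,\dots,Q_N\in\Omega_s(M)$ lie in degrees at most $N$, not all of them zero, and put
$$\Phi=\sum_{j=0}^NP_j\cdot Q_j,\qquad N'=N+(s+2)dN.$$

{\bf Claim 1.} The vector $\Phi$ has a nonzero component of degree at most $N'$.

Put $\xi=a^{2d-1}_{(s+1)d}$, that is, $\xi=b^e_m$ with $b=a$, $e=2d-1$ and $m=(s+1)d$. By \eqref{P} and \eqref{diff}, we have $\xi(P_j\cdot Q)=P_{j-1}\cdot Q$ for $Q\in\Omega_s(M)$. If $j$ is the largest index with $Q_j\ne0$, then $\xi^j\Phi=Q_j$. Since $\xi$ lowers degrees by at most $(s+2)d$, the claim follows.

{\bf Claim 2.} The nonzero component $\Phi_0$ of $\Phi$ of lowest degree lies in $\Omega_{s+2}(M)$.

Let $b$ be homogeneous and let $m\in\bZ_b$ with $m>(s+1)|b|-1$. By \eqref{P} and \eqref{diff}, $b^{2|b|}_m\Phi=0$. Among the terms of $b^{2|b|}_m$, the one that lowers degrees most is $b_{(m+2|b|)}$. The lowest component of the equation therefore reads $b_{(m+2|b|)}\Phi_0=0$. So $b_{(m')}\Phi_0=0$ for all $m'>(s+3)|b|-1$, which is the claim.

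By Claim 1, the vectors $\Phi$ and $0$ form a space of dimension $(N+1)D_s(N)$. Filter this space by lowest degree. By the two claims, the associated graded space embeds in the part of $\Omega_{s+2}(M)$ of degree at most $N'$.
\end{proof}

\begin{theo}\label{slopes}
Let $V$ be self-dual, strongly generated by $k$ homogeneous vectors, and not $C_2$-cofinite. Assume that $V$ has a simple ordinary $g$-twisted module. Then, for every $n\in\bZ_+$, at least $n/k$ numbers in $(0,2n]$ are slopes of simple weak $g$-twisted modules.
\end{theo}

\begin{proof}
Since $D_0(N)\ge1$, Lemma \ref{lower} and induction on $n$ give $c_n\in\bZ_+$ with $D_{2n}(c_nN)\ge N^n$ for all $N$. Comparing with Lemma \ref{upper} as $N\to\infty$, we get $k\nu(2n)\ge n$. Now apply Proposition \ref{active}.
\end{proof}

We can now prove the dichotomy.

\begin{theo}\label{mainA}
Let $V$ be self-dual and strongly finitely generated.
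\begin{enumerate}[\rm(i)]
\item If $V$ is $C_2$-cofinite, it has finitely many simple weak modules, all of them ordinary.
\item If $V$ is not $C_2$-cofinite, then for every $n\in\bZ_+$ there is a closed embedding from $A_n$-modules to weak $V$-modules. The same holds for weak $g$-twisted modules whenever $V$ has a simple ordinary $g$-twisted module.
\end{enumerate}
\end{theo}

\begin{proof}
Part (i) is Theorem \ref{known}. For (ii), note that when $g=1$ the module $V$ itself is simple and ordinary. By Theorem \ref{slopes} and Proposition \ref{active} there is an active $s>2n$. Since $\LL^s_{\le n}\subseteq\LL^s_{<s/2}$, Proposition \ref{active} provides the data required in Theorem \ref{embedding}.
\end{proof}

The two alternatives exclude each other, because $A_1$ has infinitely many simple modules.

\begin{cor}
In case {\rm(ii)}, for every smooth affine variety $X$ there is a closed embedding from modules over the ring of differential operators on $X$ to weak $V$-modules.
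\end{cor}

\begin{proof}
Embed $X$ in an affine space and use Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}.
\end{proof}

\begin{rem}
Self-duality is used only to produce the vectors $P_j$ in \eqref{P} and to ensure that $V$ is simple. We do not know whether it can be dropped from Theorem \ref{mainA}, nor exactly which slopes occur. Part (ii) passes to every vertex operator algebra that has such a $V$ as a quotient.
\end{rem}

\section{Simple weak modules over tensor products}

Modules in this section are untwisted, except in Proposition \ref{twisted}. A weak $V\otimes W$-module is the same as a space with commuting weak module structures over $V$ and $W$.

\begin{theo}\label{mainB}
Let $V$ and $W$ be strongly finitely generated. Every simple weak $V\otimes W$-module is a tensor product of a weak $V$-module and a weak $W$-module if and only if $V$ or $W$ is $C_2$-cofinite.
\end{theo}

The two directions are Lemmas \ref{if} and \ref{onlyif}. The first is the usual isotypic argument (compare \cite[Section 2]{TYZ}).

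\begin{lem}\label{if}
If $V$ is $C_2$-cofinite, then every simple weak $V\otimes W$-module $S$ is a tensor product of simple modules.
\end{lem}

\begin{proof}
Regard $S$ as a weak $V$-module. By Theorem \ref{known}, for every nonzero $V$-submodule $S'$, the space $\Omega_0(S')$ is a nonzero module over the finite-dimensional algebra $A(V)$. Choose a simple $A(V)$-submodule $H_0\subseteq\Omega_0(S)$ whose $L_0$-eigenvalue $h$ has maximal real part. The $V$-submodule $H$ generated by $H_0$ has weights in $h+\bN$, and its weight space of weight $h$ is $H_0$. If $H'\subseteq H$ is a nonzero submodule, then every simple $A(V)$-submodule of $\Omega_0(H')$ has weight $h$ by maximality, so it equals $H_0$. Thus $H$ is simple.

The sum of all $V$-submodules of $S$ isomorphic to $H$ is stable under $W$, so it equals $S$. Since $\End_V(H)=\bC$, we get $S\cong H\otimes\Hom_V(H,S)$. The second factor is a weak $W$-module, and it is simple because $S$ is.
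\end{proof}

\begin{lem}\label{onlyif}
If $V$ and $W$ are strongly finitely generated and neither is $C_2$-cofinite, then some simple weak $V\otimes W$-module is not a tensor product.
\end{lem}

\begin{proof}
Apply Lemma \ref{dual}(ii) to $V$ and to $W$ with a common $d$. This gives $a\in V_d$, $f_i\in V'$ and $b\in W_d$, $f'_j\in W'$. Define $c_0=1$ and $c_{n+1}=c_n/(dn+1)$, and put
$$u=\sum_{i,j\in\bN}c_{i+j}\,f_i\otimes f'_j\in(V\otimes W)^*.$$
Since $C_2(V\otimes W)\subseteq C_2(V)\otimes W+V\otimes C_2(W)$, the functional $u$ vanishes on $C_2(V\otimes W)$. So it generates a weak module, by Lemma \ref{dual}(i). Put
$$y=(a\otimes\vac)[d],\qquad y'=(\vac\otimes b)[d],\qquad \Theta=(L_0+1)y,$$
where $L_0$ belongs to $V\otimes W$. Both $yu$ and $y'u$ equal $\sum_{i,j}c_{i+j+1}f_i\otimes f'_j$, and $f_i\otimes f'_j$ has weight $d(i+j)$. Hence
\begin{equation}\label{rel}
yu=y'u,\qquad \Theta u=u.
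\end{equation}
Let $S$ be a simple quotient of the module generated by $u$. The image $w\neq0$ of $u$ also satisfies \eqref{rel}.

Suppose that $S\cong M\otimes N$. Write $w=\sum_im_i\otimes n_i$ with the $n_i$ linearly independent. The equation $yw=y'w$ shows that the span of the $m_i$ is stable under $y$. So there is a monic polynomial $p(t)$ of least degree with $p(y)w=0$. From $[L_0,y]=-dy$ we get $[\Theta,y]=-dy^2$, and therefore
$$0=\Theta p(y)w=p(y)w-d\,y^2p'(y)w=-d\,y^2p'(y)w.$$
Thus $p(t)$ divides $t^2p'(t)$, which forces $p(t)=t^r$ with $r\ge1$. But then
$$0=(L_0+1)y^rw=y^{r-1}\Theta w-(r-1)d\,y^rw=y^{r-1}w,$$
contradicting the minimality of $p$.
\end{proof}

The question in \cite[Remark A.4]{TYZ} also concerns twisted modules. These are supplied by Theorem \ref{mainA}.

\begin{pro}\label{twisted}
Let $V$ and $W$ be self-dual, strongly finitely generated and not $C_2$-cofinite. Let $g$ and $h$ be automorphisms of finite order of $V$ and $W$, each admitting a simple ordinary twisted module. Then there is a simple weak $(g\otimes h)$-twisted $V\otimes W$-module with no simple $V$-submodule. In particular, it is not a tensor product.
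\end{pro}

\begin{proof}
Let $F$ and $G$ be the closed embeddings of the category of $A_1$-modules given by Theorem \ref{mainA} for $(V,g)$ and $(W,h)$. Since $A_1$ is a simple algebra isomorphic to its opposite, $E=A_1$ is a simple module over two commuting copies of $A_1$. Apply $G$ with respect to the second copy. Then $K=G(E)$ has commuting actions of $A_1$ and $W$, and it has no proper nonzero subspace stable under both.

Now apply $F$. By construction, $F(K)$ is a quotient of a direct sum of copies of $K$ as a $W$-module. So it is a weak $(g\otimes h)$-twisted $V\otimes W$-module. It is simple, because $F$ matches the $A_1$-submodules of $K$ with the $V$-submodules of $F(K)$, compatibly with $W$.

Every nonzero element of the first copy of $A_1$ acts injectively on $E$, and hence on $K$ by exactness of $G$. So every nonzero cyclic $A_1$-submodule of $K$ is isomorphic to $A_1$, which is not a simple module. Therefore $F(K)$ has no simple $V$-submodule.
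\end{proof}

\section{Application: characterizations of $C_2$-cofiniteness}

Miyamoto's criterion \cite[Theorem 2.7]{M} involves all weak modules. We show that the simple ones suffice. The first result holds for every vertex operator algebra of CFT type.

\begin{theo}\label{count}
If $V$ is not $C_2$-cofinite, then it has uncountably many simple weak modules. Hence $V$ is $C_2$-cofinite if and only if it has finitely many simple weak modules, if and only if it has countably many.
\end{theo}

\begin{proof}
Let $\theta$ be the endomorphism of $\bV_1$ with $\theta\bv=L_0\bv$. By Lemma \ref{dual}(i), $\Omega_1(V')$ contains nonzero vectors of infinitely many weights. So $p(\theta)\bv=p(L_0)\bv\ne0$ for every nonzero polynomial $p$.

Let $\Lambda$ be the set of $\lambda\in\bC$ such that $\bv=(\theta-\lambda)w_\lambda$ for some $w_\lambda\in\bV_1$. The vectors $w_\lambda$ are linearly independent. Indeed, applying $\prod_i(\theta-\lambda_i)$ to a nontrivial relation among $w_{\lambda_1},\dots,w_{\lambda_r}$ would give $p(\theta)\bv=0$ with $p\ne0$. Since $\bV_1$ has countable dimension, $\Lambda$ is countable.

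For $\lambda\notin\Lambda$, the cyclic module $\bV_1/(\theta-\lambda)\bV_1$ is nonzero, so it has a simple quotient. On this quotient $L_0$ is diagonalizable with eigenvalues in $\lambda+\bZ$. Uncountably many cosets occur. The last assertion follows from Theorem \ref{known}.
\end{proof}

\begin{theo}
For a strongly finitely generated $V$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $V$ is $C_2$-cofinite.
\item Every simple weak $V$-module is ordinary.
\item Every simple weak $V\otimes V$-module is a tensor product.
\item Every simple weak $V\otimes M(1)$-module is a tensor product.
\end{enumerate}
If $V$ is self-dual, these are also equivalent to the following.
\begin{enumerate}[\rm(v)]
\item The slopes of the simple weak $V$-modules are bounded.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{known} shows that (i) implies (ii) and (v). If (i) fails, then $X_V\ne\{0\}$, so (ii) fails by Proposition \ref{slopeone}. In the self-dual case (v) then fails by Theorem \ref{slopes}. The equivalence of (i), (iii) and (iv) follows from Theorem \ref{mainB}, since the Heisenberg vertex operator algebra $M(1)$ is not $C_2$-cofinite.
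\end{proof}

\section{Examples}

\begin{exa}
Let $\mathfrak g$ be a finite-dimensional simple Lie algebra and let $\kappa\neq-h^\vee$. The simple affine vertex operator algebra $L_\kappa(\mathfrak g)$ is self-dual and strongly finitely generated, and it is $C_2$-cofinite only for $\kappa\in\bN$ \cite{A,L1}. So Theorem \ref{mainA}(ii) holds at all other non-critical levels, including the admissible ones, and no knowledge of the maximal ideal of the universal affine vertex algebra is needed. It likewise holds for the simple Virasoro vertex operator algebra $L(c,0)$ whenever $c$ is not the central charge of a minimal model.
\end{exa}

\begin{exa}
Let $V=M(1)$, with Heisenberg modes $h_i$, and let $S$ be a simple weak module of slope $n$. Then $h_0$ acts by a scalar, and $\Omega_n(S)$ is a simple module over the copy of $A_n$ generated by $h_{\pm1},\dots,h_{\pm n}$. The module $S$ is the tensor product of $\Omega_n(S)$ with the Fock space of the remaining modes. So for $M(1)$ the Weyl algebras account for all simple weak modules. By Theorem \ref{mainA}, the classification problem is at least as complicated for every self-dual, strongly finitely generated $V$ that is not $C_2$-cofinite.
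\end{exa}

\begin{exa}
Neither factor of $V_{Vir}^c\otimes M(1)$ is $C_2$-cofinite, so Theorem \ref{mainB} explains the non-tensor modules found in \cite{TYZ}. If $c$ is the central charge of a minimal model, then $L(c,0)$ is $C_2$-cofinite, and none of the untwisted non-tensor modules factors through $L(c,0)\otimes M(1)$. On the other hand, $L_\kappa(\mathfrak g)\otimes L_{\kappa'}(\mathfrak g')$ has simple weak modules that are not tensor products whenever $\kappa$ and $\kappa'$ are non-critical and lie outside $\bN$.
\end{exa}

\end{document}
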